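# Stability of trapped vortex lines and dark solitons at all interaction strengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vortex or a dark soliton at the centre of a harmonic trap can lower its energy by moving, yet it is not seen to break up. Here we prove from the Gross-Pitaevskii equation that a singly-charged vortex line in any axisymmetric harmonic trap, and a dark soliton in a one-dimensional harmonic trap, are linearly stable at every repulsive interaction strength. We also bound the frequencies of their motion and restrict the ways in which a multiply-charged vortex can split.

## 1 Introduction

Vortices and dark solitons are the simplest defects of a Bose-Einstein condensate. Barenghi and Parker's primer [1, Sects. 4.5.4 and 5.8] describes both as particles moving in a trap. The soliton has negative mass and oscillates at frequency $\omega_x/\sqrt2$ in the Thomas-Fermi limit, as predicted in Ref. [2]. The centred vortex sits at an energy maximum and precesses when displaced.

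This picture treats the core as small and the surrounding fluid as passive. However, a defect which loses energy by moving may hand that energy to a collective mode, so that both motions grow. This does happen for multiply-charged vortices, in windows of the interaction strength [3]. Stability at weak and at strong interactions therefore says little about what lies between.

For a vortex of charge $q$, only perturbations with angular number $0<l<2q$ can grow [4, 5]. For $q=1$ this leaves $l=1$, which has been treated analytically for weak interactions in two dimensions (2D) [6, 7], and numerically beyond that [3–5]. The closest work is that of Kollár and Pego [5], who combine rigorous spectral theory with computed Evans functions in 2D. For the dark soliton, Pelinovsky and Kevrekidis [8] proved spectral stability at small amplitude, and larger amplitudes have been studied numerically and by asymptotic approximations [8, 9]. To our knowledge, neither state has been proved stable at arbitrary interaction strength.

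We prove the following for **every repulsive interaction strength**. The vortex results hold in 2D, and in 3D for every trap ratio $\omega_z/\omega_r$. Linear stability is defined by Eq. (3) below, and a mode is called *anomalous* if its energy is negative.

- The **singly-charged vortex** on the trap axis is linearly stable. It always has an anomalous mode. Every anomalous mode precesses in the direction of the flow, at a frequency strictly between $0$ and $\omega_r$.
- For a **vortex of charge $q\ge2$**, growing perturbations can occur only for $2\le l\le 2q-2$.
- The **dark soliton** at the centre of a 1D trap is linearly stable. It has exactly one anomalous mode, whose frequency satisfies $\omega_x/\sqrt3<\omega_{\rm s}<\omega_x$.

In each case the proof rests on the dipole mode, which turns out to separate the motion of the defect from the modes that could destabilize it.

## 2 Linearized Gross-Pitaevskii equation

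### 2.1 Dimensionless variables

We use harmonic oscillator units based on $\omega_r$ (or $\omega_x$ in 1D) and absorb the interaction coefficient into the wavefunction. The Gross-Pitaevskii equation is then,

$$i\partial_t\Psi=-\tfrac12\nabla^2\Psi+V\Psi+|\Psi|^2\Psi. \tag{1}$$

Here $V=\frac12(r^2+\lambda^2z^2)$ in 3D, with $r^2=x^2+y^2$ and $\lambda>0$. In 2D $V=\frac12r^2$, and in 1D $V=\frac12x^2$. The interaction strength is measured by $\mathcal N=\int|\Psi|^2$.

We consider stationary states $\Psi=e^{-i\mu t}\psi$ of finite energy, and of two kinds:

- a vortex $\psi=f(r,z)e^{iq\theta}$, with integer $q\ge1$ and $f>0$ for $r>0$;
- a dark soliton $\psi=f(x)$, with $f$ odd and $f>0$ for $x>0$.

Such states exist for every $\mathcal N>0$, by minimizing the energy within the symmetry class as in Ref. [10]. By elliptic regularity and the usual decay estimates [11], $\psi$ is smooth and decays rapidly together with all its derivatives. We write $n=f^2$ for the density.

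Setting $\Psi=e^{-i\mu t}(\psi+w)$ and keeping terms linear in $w$ gives,

$$i\partial_tw=\left(-\tfrac12\nabla^2+V+2n-\mu\right)w+\psi^2w^*. \tag{2}$$

This equation is well posed in the energy norm $\|w\|_E^2=\int\left(|\nabla w|^2+(1+V)|w|^2\right)$. We call $\psi$ *linearly stable* if there is a constant $C$ such that every solution obeys,

$$\min_{\gamma\in\mathbb R}\|w(t)-i\gamma\psi\|_E\le C\|w(0)\|_E\qquad\text{for all }t. \tag{3}$$

The minimum removes a drift of the global phase. Condition (3) excludes both complex frequencies and slower, algebraic growth.

We call a quadratic form *positive* if it is strictly positive on nonzero functions. Our forms are bounded perturbations of the harmonic oscillator form, so they have discrete spectrum. By compactness, such a form controls $\|\cdot\|_E^2$ on any closed subspace where it is positive.

### 2.2 The role of the dipole mode

In a harmonic trap the centre of mass oscillates at the trap frequency, whatever the interactions [12]. We exploit this through an elementary property of operator pencils (see Ref. [13] for their relation to the sign of the energy).

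Consider a self-adjoint operator $P\ge0$ with discrete spectrum, whose kernel is spanned by a unit vector $k$. Let $S$ be bounded and self-adjoint. Suppose that $\langle k,Sk\rangle>0$, and that $S$ also has a negative direction.

Write $X=ck+Y$ with $Y\perp k$, and let $\Delta>0$ be the gap of $P$. For $\delta>0$,

$$\langle X,(P+\delta S)X\rangle\ge(\Delta-\delta\|S\|)\|Y\|^2-2\delta\|S\|\,|c|\,\|Y\|+\delta\langle k,Sk\rangle|c|^2.$$

This is positive when $\delta$ is small.

The values of $\delta$ for which $P+\delta S\ge0$ form a closed convex set. Testing on $k$ excludes $\delta<0$, and testing on a negative direction of $S$ excludes large $\delta$. The set is therefore an interval $[0,\delta_*]$ with $0<\delta_*<\infty$. By convexity $P+\delta S$ is positive in its interior, and by discreteness $P+\delta_*S$ has a kernel.

Now suppose that $(P+\delta S)X=0$ for some $X\ne0$ and complex $\delta$. Then $(\delta'-\delta)\langle X,SX\rangle>0$ for every $\delta'\in(0,\delta_*)$. We conclude that $\delta$ is real, and that,

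$$\text{either}\quad \delta\le0,\ \ \langle X,SX\rangle>0,\qquad\text{or}\quad\delta\ge\delta_*,\ \ \langle X,SX\rangle<0. \tag{4}$$

Below, $k$ will be the dipole mode. The main task is to show that $P\ge0$ with no other zero mode.

## 3 Vortex lines

### 3.1 Angular decomposition

We work in 3D; for 2D, omit $z$ throughout. Integrals in this section use the measure $r\,{\rm d}r\,{\rm d}z$. Define,

$$h_m=-\frac12\left(\partial_r^2+\frac1r\partial_r+\partial_z^2\right)+\frac{m^2}{2r^2}+V+n-\mu.$$

Its form domain consists of the functions $u(r,z)$ with $\|ue^{im\theta}\|_E<\infty$. The axis has zero capacity, so smooth functions compactly supported in $r>0$ are dense in this domain, even for $m=0$.

The stationary equation reads $h_qf=0$. For such test functions $\alpha$ it gives $\langle\alpha f,h_q\alpha f\rangle=\frac12\int n|\nabla\alpha|^2$. Hence $h_q\ge0$, with kernel spanned by $f$, and $h_m$ is positive for $|m|>q$.

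We expand the perturbation as,

$$w=e^{iq\theta}\Big[a+ib+\sum_{l\ge1}\left(u_le^{il\theta}-v_l^*e^{-il\theta}\right)\Big],$$

with $a$ and $b$ real. Equation (2) separates into $\partial_ta=h_qb$, $\partial_tb=-(h_q+2n)a$ and, for $X_l=(u_l,v_l)$,

$$i\sigma\,\partial_tX_l=H_lX_l,\qquad H_l=\begin{pmatrix}h_{q+l}+n&-n\\-n&h_{q-l}+n\end{pmatrix},\qquad\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}. \tag{5}$$

A mode of frequency $\omega$ satisfies $H_lX=\omega\sigma X$. Each sector conserves both $\langle X,\sigma X\rangle$ and the energy,

$$\langle X,H_lX\rangle=\langle u,h_{q+l}u\rangle+\langle v,h_{q-l}v\rangle+\int n|u-v|^2. \tag{6}$$

This energy is positive for $l\ge2q$, which is the known restriction [4]. For $l=2q$, note that zero energy forces $u=0$ and then $v=u=0$.

### 3.2 Sign of the dipole mode

For the untrapped Ginzburg-Landau vortex, the sector $l=1$ is controlled by the positivity of the translation mode [14, 15]. We adapt that idea. In a trap, translation is not a zero mode and its second component changes sign. We will see that adding a boost repairs both defects.

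Let $h=h_q+1/(2r^2)$, so that $h_{q\pm1}=h\pm q/r^2$. Differentiating $h_qf=0$ with respect to $r$, and using the product rule, we find,

$$(h+2n)f_r=\frac{q^2f}{r^3}-rf,\qquad h(rf)=-f_r,\qquad h\!\left(\frac fr\right)=\frac{f_r}{r^2}. \tag{7}$$

Introduce the translation and the boost,

$$T=(T_u,T_v)=\left(\frac{qf}r-f_r,\ \frac{qf}r+f_r\right),\qquad B=(rf,\ rf).$$

Their components are the radial parts of $\mp(\partial_x\pm i\partial_y)\psi$ and $(x\pm iy)\psi$, so they lie in the domain of $H_1$. Equations (7) give $H_1T=\sigma B$ and $H_1B=\sigma T$. The two dipole modes are therefore,

$$K_\pm=T\pm B,\qquad H_1K_\pm=\pm\sigma K_\pm. \tag{8}$$

We now show that both components of $K_+$ are strictly positive for $r>0$. The first row of $H_1T=\sigma B$ can be written as,

$$(h_{q+1}+2n)T_u=rf+\frac{2qnf}{r}>0.$$

The operator on the left is positive, so testing against the negative part of $T_u$ gives $T_u\ge0$. In 2D this monotonicity of $f/r^q$ appears in Ref. [10].

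For the second component, consider $G=f_r+rf$. By Eqs. (7),

$$(h+2n+1)G=\frac{q^2f}{r^3}+2nrf>0. \tag{9}$$

Some care is needed at the axis. We have $f=r^qF$, where $F$ is a smooth function of $(r^2,z)$. It obeys a linear Schrödinger equation whose radial Laplacian is that of $2q+2$ dimensions, so the strong maximum principle gives $F>0$ on the axis too. Hence $G=r^{q-1}(qF+rF_r+r^2F)$ is positive for small $r>0$, locally uniformly in $z$.

Let $G_-=\max(-G,0)$, and let $\chi$ be a smooth cutoff of compact support. Then $\chi G_-$ is supported away from the axis. Testing Eq. (9) against $\chi^2G_-$ gives,

$$\|\chi G_-\|^2\le\langle\chi G_-,(h+2n+1)\chi G_-\rangle\le\frac12\int|\nabla\chi|^2G^2.$$

Since $G$ is square integrable, the right-hand side tends to zero as the cutoff is dilated. Thus $G\ge0$, and both components of

$$K_+=(K_u,K_v)=\left(T_u+rf,\ G+\frac{qf}r\right)$$

are strictly positive.

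We may therefore write any perturbation as $X=(\alpha K_u,\beta K_v)$. For smooth $\alpha,\beta$ compactly supported in $r>0$, Eq. (8) and integration by parts give,

$$\langle X,(H_1-\sigma)X\rangle=\int\left[\tfrac12K_u^2|\nabla\alpha|^2+\tfrac12K_v^2|\nabla\beta|^2+nK_uK_v|\alpha-\beta|^2\right]. \tag{10}$$

By density and Fatou's lemma, Eq. (10) holds with "$\ge$" on the whole form domain. So $H_1-\sigma\ge0$, and its kernel is spanned by $K_+$. Moreover, since $n$ vanishes on the axis,

$$\langle K_+,\sigma K_+\rangle=-2\int\left(r+\frac qr\right)\partial_rn=4\int n>0.$$

Section 2.2 now applies with $P=H_1-\sigma$, $S=\sigma$ and $\delta=1-\omega$. We conclude that there is a frequency $\omega_{\rm a}=1-\delta_*<1$ such that,

$$H_1-\Omega\sigma\ \text{ is positive exactly when }\ \omega_{\rm a}<\Omega<1. \tag{11}$$

### 3.3 Singly- and multiply-charged vortices

Take $q=1$ and fix $\Omega$ as in Eq. (11). The quantity,

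$$\mathcal I=\langle a,(h_1+2n)a\rangle+\langle b,h_1b\rangle+\langle X_1,(H_1-\Omega\sigma)X_1\rangle+\sum_{l\ge2}\langle X_l,H_lX_l\rangle,$$

is conserved, and is bounded above by a multiple of $\|w\|_E^2$.

Each term is positive, except that the second vanishes for $b\propto f$, which is the phase direction $i\psi$. The lower bounds are uniform in $l$. Indeed, for $|m|\ge2$ we have $h_m\ge h_2\ge c>0$, while $\|ue^{im\theta}\|_E^2\le C(\langle u,h_mu\rangle+\|u\|^2)$ with $C$ independent of $m$.

Thus $\mathcal I\ge c'\min_\gamma\|w-i\gamma\psi\|_E^2$ for some $c'>0$, which proves Eq. (3). **The singly-charged vortex is linearly stable for all $\mathcal N$ and $\lambda$.**

For $q\ge2$, the sectors $l=0$, $l=1$ and $l\ge2q$ are controlled in the same way. One more sector follows from $h_{1-q}=h_{q-1}$, which gives,

$$H_{2q-1}-\sigma=(H_1-\sigma)+\begin{pmatrix}4q(q-1)/r^2&0\\0&0\end{pmatrix}.$$

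Both terms are non-negative, and the second does not vanish on $K_+$. This conserved form is therefore positive. We conclude that **Eq. (3) holds for every perturbation with no component in the range $2\le l\le2q-2$.**

In particular, a doubly-charged vortex can become unstable only through $l=2$. For $q=4$ the allowed range is $2\le l\le6$. The computations of Kawaguchi and Ohmi [16] show complex frequencies in each of these five sectors, which indicates that the range cannot be narrowed.

### 3.4 Precession

We next show that $\omega_{\rm a}>0$. The operator $H_1-\omega_{\rm a}\sigma$ is non-negative and has a zero mode $X=(u,v)$.

Replacing $X$ by $(|u|,|v|)$ does not increase the form, so we may take $u,v\ge0$. Neither component can vanish identically, because of the coupling. Both are then strictly positive for $r>0$, by the strong maximum principle. Identity (10), with $X$ in place of $K_+$ and $\omega_{\rm a}\sigma$ in place of $\sigma$, shows that $X$ spans the kernel.

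It follows that $\omega_{\rm a}\ne-1$. Otherwise $K_-$ would be a multiple of $X$, whereas the sum of its components, $2(q/r-r)f$, changes sign.

Modes of different real frequencies are $\sigma$-orthogonal. So $X$ is $\sigma$-orthogonal to both $K_+$ and $K_-$, and hence to $B$,

$$\int rf\,(u-v)=0. \tag{12}$$

Subtracting the two rows of the mode equation gives,

$$(h+2n)(u-v)=\left(\omega_{\rm a}-\frac q{r^2}\right)(u+v). \tag{13}$$

Suppose that $\omega_{\rm a}\le0$, so that the right-hand side is strictly negative. The positive part of $u-v$ lies between $0$ and $u$, and is an admissible test function in both rows. Testing Eq. (13) against it gives $u\le v$. Equation (12) then forces $u=v$, which contradicts Eq. (13). We conclude that,

$$0<\omega_{\rm a}<1. \tag{14}$$

The energy of a mode is $\omega\langle X,\sigma X\rangle$. By Eq. (4), the anomalous modes with $l=1$ are precisely those with $0<\omega\le\omega_{\rm a}$, and there is one at $\omega_{\rm a}$. For $q=1$ no other sector contains any. Their density pattern depends on $\theta-\omega t$, so it turns with the flow and more slowly than the trap frequency.

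In a trap rotating at frequency $\Omega$, the form in Eq. (11) is the change of free energy when the vortex line is displaced or bent. Thus $\omega_{\rm a}$ is the metastability frequency of Feder *et al.* [17]. Equation (14) shows that it lies below the frequency at which the condensate becomes untrapped, however elongated the trap.

## 4 Dark solitons

### 4.1 Even and odd perturbations

With $w=a+ib$, Eq. (2) becomes $\partial_ta=L_-b$ and $\partial_tb=-L_+a$, where,

$$L_-=-\tfrac12\partial_x^2+U,\qquad L_+=L_-+2n,\qquad U=\tfrac12x^2+n-\mu.$$

The energy $\langle a,L_+a\rangle+\langle b,L_-b\rangle$ is conserved. Even and odd perturbations evolve independently, and in this section we take inner products over $x>0$. The stationary equation and the dipole mode read,

$$L_-f=0,\qquad L_+f'=-xf,\qquad L_-(xf)=-f'. \tag{15}$$

Since $f$ has one node, zero is the second eigenvalue of $L_-$. On odd functions, therefore, $L_-\ge0$ with kernel spanned by $f$, and $L_+$ is positive. Conservation of energy gives Eq. (3) for odd perturbations.

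On even functions $L_-$ has one negative eigenvalue and all others are positive. Hence $L_-$ is invertible there, and $L_+$ has at most one non-positive eigenvalue. An even mode, $L_+a=\omega b$ and $L_-b=\omega a$, satisfies,

$$L_+a=\omega^2L_-^{-1}a. \tag{16}$$

Our aim is to show that $L_+\ge L_-^{-1}$ on even functions. The dipole amplitude $xf-f'$ changes sign, so the argument used for the vortex is not available. We construct a different positive function from the density.

### 4.2 Density profile

For $x>0$ define,

$$\phi=\frac{f'}f,\qquad\kappa=-\phi',\qquad J=\int_x^\infty s\,n(s)\,{\rm d}s,\qquad\tau=\frac Jn,\qquad\eta_0=-\tau'.$$

From $f''=2Uf$ we obtain $(n\phi')'=2nU'=2n(x+n')$. Integrating from infinity gives $n\kappa=2J-n^2$. Thus,

$$\kappa=2\tau-n,\qquad\eta_0=x+2\phi\tau,\qquad\kappa'=-2\eta_0-2\phi n=-2x-2\phi\kappa-4\phi n. \tag{17}$$

We first show that $\kappa>0$. Differentiating once more,

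$$\tfrac12\kappa''+\phi\kappa'=\kappa(\kappa+2n)-1-4n\phi^2.$$

Now $\kappa\to+\infty$ as $x\to0$, and $\kappa>-n$, where $n\to0$ at infinity. If $\kappa\le0$ somewhere, it has a local minimum with $-n<\kappa\le0$. There the left-hand side is non-negative and the right-hand side is at most $-1$, which is impossible.

So $\phi$ decreases strictly, and $f$ has a single maximum, at $x_{\rm m}$ say. For $s\ge x\ge x_{\rm m}+1$ we have $n(s)\le n(x)e^{-c(s-x)}$ with a fixed $c>0$. Hence $\tau=O(x)$ at infinity.

Next introduce the operator,

$$\mathcal M\eta=-\tfrac14(n\eta')'+n\left(n+\tfrac32\kappa\right)\eta.$$

Equations (17) give $\eta_0'=1-2\kappa\tau-2\phi\eta_0$, and so,

$$\eta_0''+2\phi\eta_0'=4\kappa\eta_0-2\tau\kappa'=(6\kappa+4n)\eta_0-2xn.$$

In other words,

$$\mathcal M\eta_0=\tfrac12xn^2. \tag{18}$$

Finally, we show that $\eta_0>0$. This is clear from Eq. (17) for $x\le x_{\rm m}$. Suppose that $\eta_0$ has a first zero, where necessarily $\eta_0'\le0$. Equation (18) gives $(n\eta_0')'<0$ wherever $\eta_0\le0$. Beyond this zero, $\eta_0$ therefore stays negative, and eventually $n\eta_0'\le-c<0$. Then $\tau''\ge c/n\to\infty$, contradicting $\tau=O(x)$.

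### 4.3 Displacement and strain

Let $b$ be real, even, smooth and compactly supported, and put $a=L_-b$. For $x>0$ define,

$$\zeta=\left(\frac bf\right)',\qquad\eta=\zeta',\qquad p=\frac\eta{\eta_0}.$$

Then $2fa=-(n\zeta)'$. The left-hand side is the change of density, so $\zeta$ is a displacement of the fluid and $\eta$ is its strain. The dipole mode has zero strain. The usefulness of displacements for revealing convexity of the energy is familiar from Ref. [18]; the difficulty here is that $\zeta$ diverges at the node.

Applying $L_+$ to $a=-\zeta f'-\frac12\eta f$ and using Eqs. (15), we obtain $L_+a=f\Theta$, where,

$$\Theta=x\zeta+(\phi^2-\kappa-n)\eta+\phi\eta'+\tfrac14\eta''.$$

We now use $\phi^2-\kappa=2U$, $n''=n(4\phi^2-2\kappa)$ and $(n\kappa)'=-2n(x+n')$ to find,

$$n(\Theta'-\zeta)=n\left[\tfrac14\eta'''+\phi\eta''+(\phi^2-2\kappa-n)\eta'+(3x+n')\eta\right]=-(\mathcal M\eta)'.$$

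Together with Eq. (18), this yields three pointwise identities,

$$aL_+a=\tfrac12n\zeta^2+\tfrac12\eta\mathcal M\eta-\tfrac12\left(n\zeta\Theta+\zeta\mathcal M\eta\right)',$$

$$ab=\tfrac12n\zeta^2-\tfrac12\left(n\zeta b/f\right)', \tag{19}$$

$$\eta\mathcal M\eta=\tfrac14n\eta_0^2p'^2+\tfrac12xn^2\eta_0p^2-\tfrac14\left(n\eta_0^2pp'\right)'.$$

Combining them gives,

$$a(L_+a-b)=\tfrac18n\eta_0^2p'^2+\tfrac14xn^2\eta_0p^2+\Xi', \tag{20}$$

where $\Xi=\frac12n\zeta(b/f-\Theta)-\frac12\zeta\mathcal M\eta-\frac18n\eta_0^2pp'$.

The boundary term $\Xi$ vanishes for large $x$. To treat the node, we expand $f=c_1x+c_3x^3+\dots$, where $c_1>0$, and $b=b_0+b_2x^2+\dots$. The terms in $b_2x^2$ cancel, leaving,

$$f^3\eta=f^2b''-2ff'b'+(2f'^2-ff'')b=2c_1b_0f'+O(x^4),$$

$$f^3\eta_0=xf^3+2f'J=2J(0)f'+O(x^4).$$

Hence $p$ is smooth and even near the origin, with $p'=O(x^3)$. Since $\eta_0=O(x^{-3})$, the first two terms on the right of Eq. (20) are bounded there, and so $\Xi'$ is bounded.

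The defining formulae also extend $\Xi$ to an odd function near the origin, equal to a smooth function divided by a power of $x$. A bounded derivative excludes negative powers from its expansion, and oddness excludes a constant. Thus $\Xi\to0$ as $x\to0$, and integrating Eq. (20) gives,

$$\langle a,(L_+-L_-^{-1})a\rangle=\int_0^\infty\left[\tfrac18n\eta_0^2p'^2+\tfrac14xn^2\eta_0p^2\right]{\rm d}x. \tag{21}$$

For a general even $a$ of finite energy, we approximate $b=L_-^{-1}a$ by even test functions in the third-order Sobolev norm of the harmonic oscillator. Then $a$ converges in the energy norm and $\eta$ converges pointwise on $x>0$. By Fatou's lemma, the left-hand side of Eq. (21) is at least $\frac14\int xn^2\eta^2/\eta_0$.

We conclude that $L_+-L_-^{-1}\ge0$. Equality requires $\eta=0$, that is, $a\propto f'$. Conversely, Eqs. (15) show that $f'$ is a zero mode, and that,

$$\langle f',L_-^{-1}f'\rangle=-\langle f',xf\rangle=\frac12\int n>0.$$

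### 4.4 Oscillation frequency

Section 2.2 now applies with $P=L_+-L_-^{-1}$, $S=L_-^{-1}$ and $\delta=1-\omega^2$. All even modes have real $\omega^2$, and there is a mode $a_{\rm s}$ with,

$$\omega_{\rm s}^2=1-\delta_*<1,\qquad\langle a_{\rm s},L_-^{-1}a_{\rm s}\rangle<0.$$

Modes with different $\omega^2$ are orthogonal with respect to $L_-^{-1}$. A second independent mode of this kind would therefore give $L_-^{-1}$ a two-dimensional negative subspace, which it does not have. By Eq. (4), all other even modes have $\omega^2\ge1$ and positive energy.

It remains to bound $\omega_{\rm s}^2$ from below. We know that $L_+-\nu L_-^{-1}\ge0$ for $\omega_{\rm s}^2\le\nu\le1$, so it suffices to find a negative direction at $\nu=1/3$.

Take $a=f'$ for $|x|<x_{\rm m}$ and $a=0$ elsewhere. Write $n_{\rm m}=n(x_{\rm m})$ and $y=f/\sqrt{n_{\rm m}}$. Equations (15) give,

$$\langle a,L_+a\rangle=-\int_0^{x_{\rm m}}xff'\,{\rm d}x=-\frac{n_{\rm m}}2\int_0^{x_{\rm m}}(1-y^2)\,{\rm d}x.$$

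The function $b=L_-^{-1}a$ is even and twice continuously differentiable. Integrating $(n\zeta)'=-2fa$ from infinity shows that $n\zeta=fb'-f'b$ equals $n_{\rm m}-n$ for $x<x_{\rm m}$ and vanishes beyond. In particular $b(0)=-n_{\rm m}/f'(0)$. Equation (19) then gives,

$$\langle a,L_-^{-1}a\rangle=\frac{n_{\rm m}}2\lim_{\epsilon\to0}\left[\int_\epsilon^{x_{\rm m}}\frac{(1-y^2)^2}{y^2}\,{\rm d}x-\frac1{y'(0)^2\epsilon}\right].$$

Introduce $Z=(1-y^2)^{3/2}/y$ and $\rho=\sqrt{1-y^2}/y'$, for which,

$$3(1-y^2)+\frac{(1-y^2)^2}{y^2}=-\rho Z'.$$

Since $(f'^2)'=2Un'$, we have,

$$\frac1{\rho^2}=\frac{f'^2}{n_{\rm m}-n}=\frac{\int_x^{x_{\rm m}}(-2U)\,n'\,{\rm d}s}{\int_x^{x_{\rm m}}n'\,{\rm d}s}.$$

This is a weighted average of $-2U$ over $(x,x_{\rm m})$, where $U'=x+n'>0$. It therefore decreases strictly with $x$, towards $-2U(x_{\rm m})=\kappa(x_{\rm m})>0$. So $\rho$ is strictly increasing and bounded.

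We now integrate $-\rho Z'$ by parts. The boundary term at $x_{\rm m}$ vanishes. The one at $\epsilon$ is $\rho Z=1/(y'(0)^2\epsilon)+O(\epsilon)$, which cancels the subtracted term. The result is,

$$\left\langle a,\left(L_+-\tfrac13L_-^{-1}\right)a\right\rangle=-\frac{n_{\rm m}}6\int_0^{x_{\rm m}}Z\rho'\,{\rm d}x<0.$$

Hence $\omega_{\rm s}^2>1/3$. The energy of $a_{\rm s}$ is then negative, so it is the only anomalous mode. Restoring units, we conclude that,

$$\frac{\omega_x}{\sqrt3}<\omega_{\rm s}<\omega_x. \tag{22}$$

The upper bound is sharp, since $\omega_{\rm s}\to\omega_x$ as $\mathcal N\to0$ [8].

### 4.5 Stability

Let $b_{\rm s}=\omega_{\rm s}L_-^{-1}a_{\rm s}$, so that $\langle a_{\rm s},b_{\rm s}\rangle<0$. Any even perturbation can be split as,

$$a=\alpha a_{\rm s}+a_\perp,\qquad b=\beta b_{\rm s}+b_\perp,\qquad\langle a_\perp,b_{\rm s}\rangle=\langle b_\perp,a_{\rm s}\rangle=0.$$

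The evolution preserves this splitting. The amplitudes obey $\dot\alpha=\omega_{\rm s}\beta$ and $\dot\beta=-\omega_{\rm s}\alpha$, so they stay bounded.

The form of $L_+$ is negative on $a_{\rm s}$, and $\langle a_\perp,L_+a_{\rm s}\rangle=0$. It must be positive on $a_\perp$, since otherwise $L_+$ would have a two-dimensional non-positive even subspace. In the same way, $L_-$ is positive on $b_\perp$. The conserved energy of $(a_\perp,b_\perp)$ therefore controls its energy norm.

This proves Eq. (3) for even perturbations. **The dark soliton is linearly stable for all $\mathcal N$.**

## 5 Summary

A defect in a trap is at risk of instability when its anomalous mode resonates with a mode of positive energy and the same symmetry. For the singly-charged vortex and the 1D dark soliton in a harmonic trap, this never happens. The anomalous frequencies lie strictly below the trap frequency, and their possible partners lie at or above it. Identities (10) and (21) establish this without any assumption on the size of the core or the shape of the cloud.

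Our results concern the linearized equation at zero temperature. We have not proved nonlinear stability for all times. Nor do we claim that the constant $1/\sqrt3$ in Eq. (22) is optimal; the natural candidate is the Thomas-Fermi value $1/\sqrt2$.

## Problems

**1.** For $q=1$ and $l\ge2$, compare $H_l-\sigma$ with $H_1-\sigma$. Deduce that these sectors contain no frequency in the interval $[0,1]$.

**2.** In the non-interacting limit, $f\propto xe^{-x^2/2}$. Show that $\eta_0=1/x^3$. Taking $b=(16x^4-48x^2+12)e^{-x^2/2}$, check that both sides of Eq. (21) tend to $4608\sqrt\pi$.

## References

1. C. F. Barenghi and N. G. Parker, *A Primer on Quantum Fluids* (Springer, 2016), arXiv:1605.09580.
2. Th. Busch and J. R. Anglin, Phys. Rev. Lett. **84**, 2298 (2000).
3. H. Pu, C. K. Law, J. H. Eberly and N. P. Bigelow, Phys. Rev. A **59**, 1533 (1999).
4. J. J. García-Ripoll and V. M. Pérez-García, Phys. Rev. A **60**, 4864 (1999).
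5. R. Kollár and R. L. Pego, Appl. Math. Res. Express **2012**, 1 (2012), arXiv:1103.0157.
6. T. Kapitula, P. G. Kevrekidis and R. Carretero-González, Physica D **233**, 112 (2007).
7. C. García-Azpeitia and D. E. Pelinovsky, Milan J. Math. **85**, 331 (2017), arXiv:1701.01494.
8. D. E. Pelinovsky and P. G. Kevrekidis, Contemp. Math. **473**, 159 (2008), arXiv:0705.1016.
9. M. P. Coles, D. E. Pelinovsky and P. G. Kevrekidis, Nonlinearity **23**, 1753 (2010), arXiv:0910.5249.
10. R. Seiringer, Commun. Math. Phys. **229**, 491 (2002), arXiv:math-ph/0110010.
11. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).
12. W. Kohn, Phys. Rev. **123**, 1242 (1961); A. L. Fetter and D. Rokhsar, Phys. Rev. A **57**, 1191 (1998).
13. R. Kollár and P. D. Miller, SIAM Rev. **56**, 73 (2014), arXiv:1209.3185.
14. P. Mironescu, J. Funct. Anal. **130**, 334 (1995).
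15. M. del Pino, P. Felmer and M. Kowalczyk, Int. Math. Res. Not. **2004**, 1511 (2004).
16. Y. Kawaguchi and T. Ohmi, Phys. Rev. A **70**, 043610 (2004), arXiv:cond-mat/0402553.
17. D. L. Feder, A. A. Svidzinsky, A. L. Fetter and C. W. Clark, Phys. Rev. Lett. **86**, 564 (2001).
18. R. J. McCann, Adv. Math. **128**, 153 (1997).
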